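\documentclass[aps,pra,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ey}{\hat{\mathbf{y}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Supersolid dipolar phases in planar geometry: closed-form phase diagram for tilted polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of a planar dipolar Bose-Einstein condensate with tilted polarization is studied analytically, within the extended Gross-Pitaevskii functional with a Thomas-Fermi transverse profile. Numerical minimization over selected lattices has shown that a tilt splits the critical point of this system into three critical lines. Here we minimize over all in-plane density patterns. We prove that any nonzero tilt opens a line of continuous transitions from the homogeneous to the stripes phase, provided the half-width of the layer is at least three inverse roton wave numbers. For thick layers, at any tilt below $90^\circ$, we derive the Landau energy of the critical region, prove that it is asymptotically exact, and solve it. The result is a single parameter-free diagram with three critical lines, four tricritical points and two critical end points, in which every boundary is known in closed form. The theory also fixes the orientation of the lattices, explains why the hexagonal phase is compressed while the honeycomb is stretched, and gives the superfluid tensor.
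\end{abstract}

\maketitle

\section{Introduction}

Stripes and hexagonal lattices compete in many systems with a preferred length scale, from magnetic films~\cite{Garel} to ferrofluids~\cite{Friedrichs,Reimann}. In dipolar condensates these patterns can coexist with superfluidity. Such supersolids were first produced in elongated traps~\cite{Tanzi,Bottcher,Chomaz} and later with two-dimensional order~\cite{Norcia}. For a layer polarized along its normal, theory predicts hexagonal, stripes and honeycomb phases, whose first-order boundaries meet at one critical point~\cite{Zhang19,Zhang21,Ripley}.

Lima \textit{et al.}~\cite{Lima} found that tilting the polarization replaces this point by three critical lines. They minimized the energy numerically over stripes and centered rectangular lattices of prescribed orientation. Since then, the excitations of tilted supersolids have been computed in three dimensions~\cite{Cook}, and phase diagrams have been obtained for trapped gases at finite temperature~\cite{Kusch}. A change in the order of the transition with the tilt had also been found numerically for a two-dimensional gas~\cite{Aleksandrova}. The competition between triangular and stripe order has now been observed~\cite{Chandra}. The report of that experiment notes that no Landau theory, and hence no theoretical order parameter, was available for this structural transition. Numerical studies also leave open how the diagram depends on the parameters in general, and whether some other pattern has a lower energy.

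In this work we address these questions for the functional of Ref.~\cite{Lima}, with no assumption on the in-plane pattern. Let $\sigma$ be the half-width of the layer, $k_0$ the roton wave number, $\epsilon=1/(k_0\sigma)$, and $\alpha$ the tilt angle. Our first result is that a continuous homogeneous-stripes line exists whenever $\alpha>0$ and $\epsilon\le1/3$. The example discussed in Ref.~\cite{Lima} has $\epsilon\approx0.1$. Our second result is that, for $\epsilon\to0$, the tilt enters the critical region through one scale,
\begin{equation}
\eta^2=\frac{\epsilon}{3}\left[1-\frac{2-3\sin^2\alpha}{\sqrt{4-3\sin^2\alpha}}\right],
\label{eta}
\end{equation}
and the phase diagrams for all angles collapse onto the one in Table~\ref{tab}.

Three-wave amplitude equations with anisotropy are known from classical pattern formation~\cite{Matthews}, and the sequence from a flat surface to ridges to stretched hexagons is known for ferrofluids in a tilted field~\cite{Friedrichs,Reimann}. Our Landau energy has this general form. What we add is its derivation for the condensate, its explicit global minimization, and the proof that no other pattern does better. The last step borrows the $L^4$ orthogonality of arcs of a circle from harmonic analysis~\cite{Fefferman,Cordoba}.

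Section~\ref{sec:model} presents the model and an exact rearrangement of its energy. Section~\ref{sec:single} solves the problem for waves on the roton ring. Section~\ref{sec:many} treats arbitrary states, proves the two results, and obtains the structural and superfluid properties. Section~\ref{sec:final} returns to physical variables and discusses the range of validity.

\section{Model and Methods}\label{sec:model}

We consider dipolar bosons at zero temperature, confined to a layer by a harmonic trap of frequency $\omega$ and polarized at an angle $0<\alpha<\pi/2$ to its normal. We set $\hbar=m=1$ and measure lengths in units of $12\pi a_{dd}$. The coordinates $\br=(x,y)$ span the plane perpendicular to the polarization, with $y$ lying in the layer, and $\rho$ is the areal density in that plane. Following Refs.~\cite{Zhang19,Lima}, the wave function is the product of $\phi(\br)$ and a Thomas-Fermi profile, whose half-width $\sigma$ takes its value in the homogeneous state. Up to a constant, the energy per particle is
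\begin{equation}
E[\phi]=\Big\langle\frac12|\nabla\phi|^2+\frac25\Gamma\phi^5-\frac g2\phi^4\Big\rangle+\frac18\sum_\bk W(\bk)\,|(\phi^2)_\bk|^2,\qquad \av{\phi^2}=1 .
\label{E}
\end{equation}
With $n=\rho\cos\alpha/\sigma$, the couplings are $g=n(1-a_s/a_{dd})/5$, $\Gamma=45\sqrt3\,\pi\gamma n^{3/2}/512$ and
\begin{equation}
W(\bk)=4n\cos^2\alpha\int\frac{dq}{2\pi}\frac{q^2f(q)^2}{\sigma^2k^2+q^2-2\sigma qk_x\sin\alpha},\qquad f(q)=\frac{3(\sin q-q\cos q)}{q^3}.
\label{W}
\end{equation}
Here $\gamma=\frac{4}{3\pi^2}(a_s/3a_{dd})^{5/2}[1+\frac32(a_{dd}/a_s)^2]$ is the Lee-Huang-Yang coefficient. These are Eqs.~(5) and (6) of Ref.~\cite{Lima}, rearranged using $\int f^2dq/2\pi=3/5$, with the Lee-Huang-Yang term normalized as in Eq.~(7) there.

Brackets denote the average over a periodic box, with $u_\bk=\av{u\,e^{-i\bk\cdot\br}}$ and $\|u\|_p=\av{|u|^p}^{1/p}$. Replacing $\phi$ by $|\phi|$ does not raise the energy, so we take $\phi\ge0$. We write $\Delta E=E[\phi]-E[1]$, and denote by $e$ its infimum over all states and all boxes. Every constant $C$ below is independent of the size and shape of the box. Our bounds therefore cover aperiodic patterns and phase mixtures in the thermodynamic limit.

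\subsection{Homogeneous state}

After rescaling $q$, Eq.~\eqref{W} reads $W=\int d\mu(q)/(k^2+q^2-2qk_x\sin\alpha)$, where $\mu$ is a positive even measure of total weight $\mu_0=6n\cos^2\alpha/\sigma^2$. Averaging the integrand over $\pm q$ and using the convexity of $1/x$ gives
\begin{equation}
\delta W(\bk)\equiv W(\bk)-W(k\ey)>0\quad\text{for }k_x\ne0 .
\label{dW}
\end{equation}
The stiffness of the homogeneous state against a density wave is proportional to $k^2+W(\bk)-4g+6\Gamma$. By Eq.~\eqref{dW} it is smallest on the $y$ axis, at the unique $k_0$ for which $\int d\mu/(k_0^2+q^2)^2=1$. Until Sec.~\ref{sec:final} we use units in which $k_0=1$, and define
\begin{equation}
\tau=\tfrac12\left[1+W(\ey)-4g+6\Gamma\right],\qquad v=\Gamma-\tfrac12,\qquad \kappa=W(\ey)-1 .
\end{equation}
The model is specified by $(\tau,v,\epsilon,\alpha)$. The roton goes soft at $\tau=0$. We will see that $v$ is the cubic coupling, so $\tau=v=0$ is the known critical point when $\alpha=0$.

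The measure $d\nu=d\mu/(1+q^2)^2$ is a probability measure with second moment $\kappa$. Direct subtraction and Jensen's inequality give
\begin{equation}
S(k)\equiv k^2-1+W(k\ey)-W(\ey)=(k^2-1)^2\int\frac{d\nu(q)}{k^2+q^2}\ \ge\ \frac{(k^2-1)^2}{k^2+\kappa}.
\label{S}
\end{equation}

The kernel can be evaluated in closed form. Let $\psi$ be the angle between $\bk$ and $\ey$, and set $z=(k/\epsilon)e^{i\beta}$ with $\sin\beta=\sin\alpha\sin\psi$. The denominator in Eq.~\eqref{W} is $(q-\mathrm{Im}\,z)^2+(\mathrm{Re}\,z)^2$. The numerator is the Fourier transform of $\frac94(\frac23-|l|+\frac16|l|^3)$, restricted to $|l|\le2$. Parseval's identity then yields
\begin{equation}
W=\frac{3\mu_0}{2\epsilon^2\,\mathrm{Re}\,z}\,\mathrm{Re}\int_0^2\!dl\,\Big(\frac23-l+\frac{l^3}{6}\Big)e^{-zl}
=\frac{3\mu_0}{2\epsilon^2\,\mathrm{Re}\,z}\,\mathrm{Re}\left[\frac{2}{3z}-\frac1{z^2}+\frac{1-(1+z)^2e^{-2z}}{z^4}\right].
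\label{Wclosed}
\end{equation}
At $\bk=\ey$ the last term is positive, so $1+\kappa\ge\mu_0(1-3\epsilon/2)$. The Cauchy-Schwarz inequality gives $(1+\kappa)^2\le\int(1+q^2)^2d\nu=\mu_0$. Hence, for $\epsilon<2/3$,
\begin{equation}
1<1+\kappa\le\sqrt{\mu_0}\le(1-3\epsilon/2)^{-1}.
\label{kappa}
\end{equation}
From now on we assume $\epsilon\le1/3$, so that $\kappa\le1$.

The first term of Eq.~\eqref{Wclosed} equals $\mu_0/k^2$ and is isotropic at any tilt. The anisotropy first appears in the second term, which is smaller by a factor $\epsilon$. The third term is even in $\beta$, and its angular variation is $O(\epsilon^3\beta^2)$. For $k\ge1/2$, and uniformly for $\alpha\le\alpha_0<\pi/2$, we obtain
\begin{equation}
\delta W=\frac{9\eta^2}{2k^3}\,\Delta(\psi)\,[1+O(\epsilon)],\qquad
\Delta(\psi)=\frac{D(\sin^2\alpha\sin^2\psi)}{D(\frac34\sin^2\alpha)},\qquad D(x)=1-\frac{1-2x}{\sqrt{1-x}} .
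\label{Delta}
\end{equation}
Here $\eta^2=\frac{\epsilon}{3}D(\frac34\sin^2\alpha)$ is the scale in Eq.~\eqref{eta}. The function $\Delta$ increases with $\sin^2\psi$ and lies between two positive multiples of it, with $\Delta(0)=0$ and $\Delta(\pi/3)=1$. The critical region is described by the scaled variables
\begin{equation}
t=\frac{4\tau}{9\eta^2},\qquad s=\frac{4v}{3\eta}.
\end{equation}

\subsection{Variational method}

Let $h=\phi-1\ge-1$ and $u=\phi^2-1=2h+h^2$, so that $u_{\mathbf 0}=0$. Our analysis rests on the exact identity
\begin{equation}
\Delta E=\frac\tau4\av{u^2}+v\av{h^3}+\av{P(h)}+\frac{Q_1+Q_2+Q_3}{8},\qquad
P(h)=h^4\left[\frac{3-\kappa}{8}+\frac{5v}{4}+\frac{1+2v}{5}h\right],
\label{identity}
\end{equation}
in which the following three terms are non-negative:
\begin{equation}
Q_1=\sum_\bk\frac{|(k^2-1)u_\bk-(k^2+\kappa)(h^2)_\bk|^2}{k^2+\kappa},\quad
Q_2=\sum_\bk\delta W|u_\bk|^2,\quad
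Q_3=\sum_\bk\Big[S-\frac{(k^2-1)^2}{k^2+\kappa}\Big]|u_\bk|^2 .
\end{equation}
To derive it, insert $\frac25(\phi^5-1)=u+\frac34u^2+h^3+\frac54h^4+\frac25h^5$ and $2h_\bk=u_\bk-(h^2)_\bk$ in Eq.~\eqref{E}. This gives
\begin{equation}
\Delta E=\Gamma\big\langle h^3+\tfrac54h^4+\tfrac25h^5\big\rangle+\frac18\sum_\bk\Big\{(2\tau+S+\delta W)|u_\bk|^2+k^2\big[|(h^2)_\bk|^2-2\,\mathrm{Re}\,u_\bk^*(h^2)_\bk\big]\Big\}.
\end{equation}
Write the last factor $k^2$ as $1+(k^2-1)$. The first part contributes the local term $-\av{h^3/2+h^4/8}$. The second part combines with $S|u_\bk|^2$, on completing the square, into $[Q_1+Q_3-(1+\kappa)\av{h^4}]/8$. This proves Eq.~\eqref{identity}.

We will use two consequences. Since $h\ge-1$ and $1+2v=2\Gamma>0$,
\begin{equation}
P(h)\ge\Big(\frac{7-5\kappa}{40}+\frac{17v}{20}\Big)h^4 .
\label{Pbound}
\end{equation}
Since $(k^2+1)^2$ is at least as large as both $k^2+\kappa$ and its square, the definition of $Q_1$ gives
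\begin{equation}
\sum_\bk\Big(\frac{k^2-1}{k^2+1}\Big)^2|u_\bk|^2\le2Q_1+2\av{h^4}.
\label{ring}
\end{equation}

\section{Single Mode Results}\label{sec:single}

We first keep only waves on the roton ring, but allow any number of them, in any directions. Write $h=\sum_I(H_I+H_I^*)$, where the $H_I$ are plane waves grouped into triads $T$ with wave vectors at $120^\circ$ to each other. Some amplitudes may vanish. Three unit vectors add to zero only if they form a triad, and four only if they form two opposite pairs. Therefore
\begin{equation}
\av{h^3}=12\sum_T\mathrm{Re}\av{H_{T1}H_{T2}H_{T3}},\qquad
\av{h^4}=6\sum_I\av{|H_I|^4}+24\sum_{I<J}\av{|H_I|^2|H_J|^2}.
\label{moments}
\end{equation}
Set $m_I=|H_I|^2/\eta^2$, $M=\sum_Im_I$ and $\Delta_I=\Delta(\psi_I)$. We leave out $Q_1$ and $Q_3$ for now, since Sec.~\ref{sec:many} shows that they are negligible once the lattice has relaxed. With optimal phases, the leading part of Eq.~\eqref{identity} is then $\frac92\eta^4U$, where
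\begin{equation}
U=\sum_I(t+\Delta_I)m_I-2|s|\sum_T\sqrt{m_{T1}m_{T2}m_{T3}}+M^2-\frac12\sum_Im_I^2 .
\label{U}
\end{equation}
For the single triad $\mathbf e_1=\ey$, $\mathbf e_{2,3}=(\pm\sqrt3/2,-1/2)$, with intensities $(A^2,B^2,B^2)$ and $A,B\ge0$, this becomes
\begin{equation}
F(A,B)=tA^2+\tfrac12A^4+2B^2\big(t+1-|s|A+2A^2\big)+3B^4 .
\label{F}
\end{equation}
We denote its minimum by $F_0(t,s)$. The homogeneous phase has $A=B=0$, and the stripes phase has $A>0$, $B=0$. States with $B>0$ are lattices. They are hexagonal for $s<0$, where $\av{h^3}>0$, and honeycomb for $s>0$, where $\av{h^3}<0$.

\subsection{Selection of the pattern}\label{sec:select}

We claim that
\begin{equation}
U\ge F_0(t,s)\quad\text{for every family of triads and all }m_I\ge0 .
\label{UF}
\end{equation}
The proof has three steps.

\textit{Orientation.} For every triad and every $\lambda>0$,
\begin{equation}
\prod_{j=1}^3(\lambda+\Delta_j)\ge\lambda(\lambda+1)^2,
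\label{orient}
\end{equation}
with equality only if one wave vector is parallel to $\ey$. Indeed, the numbers $x_j=\sin^2(\psi+2\pi j/3)$ are the roots of $x(x-\frac34)^2=p$, with $p=\sin^2(3\psi)/16$. For a smooth function $\Phi$ and $0<p<1/16$,
\begin{equation}
\frac{d}{dp}\sum_j\Phi(x_j)=\sum_j\frac{\Phi'(x_j)}{\prod_{i\ne j}(x_j-x_i)}=\frac12\Phi'''(\bar x)
\end{equation}
for some $\bar x\in(0,1)$, by the mean value theorem for divided differences. Equation~\eqref{orient} is an equality at $p=0$. It is thus enough to show that $\ln[c+D(x)]$ has a positive third derivative for every $c>0$.

Let $w=\sqrt{1-x}$, and let $w_+>1$ and $-w_-<0$ be the roots of $2w^2-(1+c)w-1$. Then
\begin{equation}
\ln[c+D(x)]=\ln[2(x+w_+^2-1)]-\ln(w+w_+)-\ln\frac{w}{w+w_-}.
\end{equation}
The first term has a positive third derivative. Each of the other two has the form $-\ln b(1-x)$, where $b$, $b'$ and $b'''$ are positive and $b''$ is negative. Its third derivative is $b'''/b-3b'b''/b^2+2b'^3/b^3>0$. This proves Eq.~\eqref{orient} at every tilt angle.

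\textit{One triad.} Given $m_1,m_2,m_3$, there are unique $X\ge Y\ge0$ with $X+2Y=\sum_j m_j$ and $XY^2=m_1m_2m_3$. They satisfy
\begin{equation}
\sum_jm_j^2\le X^2+2Y^2,\qquad \sum_j\Delta_jm_j\ge2Y .
\label{sym}
\end{equation}
Both bounds are clear for $Y=0$, and the case $X=Y$ follows by continuity, so let $0<Y<X$. The polynomials $\prod_j(x-m_j)$ and $(x-X)(x-Y)^2$ differ by $\frac12(X^2+2Y^2-\sum_j m_j^2)\,x$. Evaluating them at the smallest $m_j$, which is at most $X$, gives the first bound. For the second, choose $\lambda$ such that $\lambda X=(\lambda+1)Y$. The arithmetic-geometric mean inequality and Eq.~\eqref{orient} give
\begin{equation}
\sum_j(\lambda+\Delta_j)m_j\ge3\big[\lambda(\lambda+1)^2XY^2\big]^{1/3}=\lambda(X+2Y)+2Y .
\end{equation}
If $X>Y\ge0$, both bounds in Eq.~\eqref{sym} are equalities only for intensities $(X,Y,Y)$ along $\mathbf e_1,\mathbf e_2,\mathbf e_3$.

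\textit{Several triads.} Apply Eq.~\eqref{sym} to each triad, and now let $X=\sum_TX_T$ and $Y=\sum_TY_T$. Using $\sum_T\sqrt{X_T}\,Y_T\le\sqrt X\,Y$ and $\sum_TY_T^2\le Y^2$, we find
\begin{equation}
U\ge F(\sqrt X,\sqrt Y)+\frac12\Big(X^2-\sum_TX_T^2\Big)\ge F(\sqrt X,\sqrt Y)+\frac12X\big(X-\max_TX_T\big).
\label{merge}
\end{equation}
This proves Eq.~\eqref{UF}.

\subsection{Phase diagram}\label{sec:diagram}

Minimizing Eq.~\eqref{F} over $B$ gives
\begin{equation}
F=tA^2+\tfrac12A^4-3B^4,\qquad B^2=\tfrac13\max\{0,\ |s|A-t-1-2A^2\}.
\label{FA}
\end{equation}
On the interval where $B>0$, this is a quartic in $A$ with a negative leading coefficient. There is therefore at most one minimizer with $B>0$, and by Eq.~\eqref{sym} it has $A\ge B$. Eliminating $t$ from its two stationarity conditions gives
\begin{equation}
(A^2-B^2)(|s|-A)=A,
\label{stat}
\end{equation}
so in fact $A>B$. Since $F$ decreases with $|s|$ when $AB>0$, at each $t$ the lattice wins above a single threshold in $|s|$.

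For $t\le0$ let $A_0=\sqrt{-t}$. The best state with $B=0$ has $A=A_0$ and $F=-t^2/2$. By Eq.~\eqref{FA}, it is a global minimizer if and only if $|A^2-A_0^2|\ge\sqrt6\,B^2$ for all $A\ge0$, that is, if and only if
\begin{equation}
\Psi(A)\equiv\tfrac{\sqrt6}{2}\,|A^2-A_0^2|+2A^2-|s|A+1-A_0^2\ge0\quad\text{for all }A\ge0 .
\end{equation}
The function $\Psi$ is strictly convex, and the phase boundary is $\min\Psi=0$. There are two cases.

If $(4-\sqrt6)A_0\le|s|\le(4+\sqrt6)A_0$, the minimum of $\Psi$ is at the kink $A=A_0$. The boundary is then $|s|=A_0+1/A_0$. The stripes are the only minimizer on it, so the transition is continuous.

Above or below this range, the minimum is at $A=|s|/(4\pm\sqrt6)\ne A_0$, respectively. The boundary is then $s^2=(4\pm\sqrt6)[2+(2\pm\sqrt6)t]$. On it the stripes coexist with a lattice of finite $B$, so the transition is first order.

The two cases meet at four tricritical points, and the line $t=0$ terminates at two critical end points:
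\begin{equation}
\text{tricritical: }\ t_\pm=-1\pm\frac{\sqrt6}{3},\quad s_\pm^2=6\pm\frac{2\sqrt6}{3};\qquad\quad
\text{end points: }\ t=0,\quad s_E^2=8+2\sqrt6 .
\label{points}
\end{equation}

For $t>0$ the homogeneous state is a strict local minimum, so it gives way to the lattice by a jump. With $r=B^2/A^2$ we have $F/A^2=t(1+2r)+2r-2|s|rA+\frac12(1+8r+6r^2)A^2$. On the boundary this has a double zero, at $A=2|s|r/(1+8r+6r^2)$. Combining this with Eq.~\eqref{stat} gives
\begin{equation}
t=\frac{r(6r^2-1)}{(1-r)(1+6r+6r^2)},\qquad
s^2=\frac{(1+8r+6r^2)^2}{2r(1-r)(1+6r+6r^2)},\qquad \frac1{\sqrt6}<r<1 .
\label{HL}
\end{equation}
Table~\ref{tab} collects the boundaries.

\begin{table}[h]
\caption{The complete phase diagram in scaled variables. The lattice is hexagonal for $s<0$ and honeycomb for $s>0$. The first row and the two branches of the fourth row are the three critical lines.}
\label{tab}
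\begin{ruledtabular}
\begin{tabular}{llll}
Transition & Boundary & Range & Order\\ \hline
homogeneous-stripes & $t=0$ & $|s|<s_E$ & continuous\\
homogeneous-lattice & Eq.~\eqref{HL} & $t>0$ & first\\
stripes-lattice & $s^2=8+2\sqrt6+(14+6\sqrt6)\,t$ & $t_+<t\le0$ & first\\
stripes-lattice & $s^2=2-t-1/t$ & $t_-\le t\le t_+$ & continuous\\
stripes-lattice & $s^2=8-2\sqrt6+(14-6\sqrt6)\,t$ & $t<t_-$ & first\\
\end{tabular}
\end{ruledtabular}
\end{table}

Away from the first-order lines the minimizer $(A,B)$ is unique. It is also stable, in the sense that $U\to F_0$ forces the intensities to concentrate on $\mathbf e_1,\mathbf e_2,\mathbf e_3$ with weights $(A^2,B^2,B^2)$. To see this, note that Eq.~\eqref{merge} gives $(X,Y)\to(A^2,B^2)$, which settles the case $A=0$. For $A>0$ it also gives $X-\max_TX_T\to0$. All triads but one then carry a total intensity of at most $3(X-\max_TX_T)$, which vanishes. By compactness, the remaining triad converges to the equality case of Eq.~\eqref{sym}.

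\section{Many Modes Results}\label{sec:many}

We now remove every restriction on $\phi$. By a filter we mean multiplication of the Fourier coefficients by a smooth, even, compactly supported function with values in $[0,1]$. A filter is a convolution with an integrable kernel. It is therefore bounded in every norm $\|\cdot\|_p$, with a constant independent of the box. We fix a filter $\Pi$ that equals one within distance $1/8$ of $\pm\ey$ and vanishes beyond distance $1/4$.

\subsection{Critical line at finite thickness}

\textbf{Result 1.} \textit{For every $\epsilon\le1/3$ and $0<\alpha<\pi/2$ there is $v_*>0$ such that the following holds for $|v|<v_*$. If $\tau\ge0$, the homogeneous state is the only minimizer of Eq.~\eqref{E}. As $\tau\to0^-$, the energy $-e$ is of exact order $\tau^2$. Every state with $\Delta E\le e/2$ then has a weight $\sum_\bk|h_\bk|^2$ of exact order $|\tau|$, of which only $O(\tau^2)$ lies outside any fixed neighborhood of $\pm\ey$.}

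To prove this, let $\cN_0=\av{h^4}+Q_1+Q_2$. By Eq.~\eqref{dW}, the function $(k^2-1)^2/(k^2+1)^2+\delta W$ has a positive lower bound outside any neighborhood $\mathcal U$ of $\pm\ey$. This is where the tilt is used. Equation~\eqref{ring} and $2h=u-h^2$ then give
\begin{equation}
\sum_{\bk\notin\mathcal U}|h_\bk|^2\le C\cN_0 .
\label{offaxis}
\end{equation}
No three vectors in the support of $\Pi$ add to zero, so $\av{(\Pi h)^3}=0$. It follows that $|\av{h^3}|\le C\|h-\Pi h\|_2\|h\|_4^2\le C\cN_0$. For $|v|\le1/34$, Eq.~\eqref{Pbound} gives $P(h)\ge h^4/40$. Hence, for small enough $v_*$,
\begin{equation}
\Delta E\ge\frac\tau4\av{u^2}+\frac{\cN_0}{80}.
\label{coercive}
\end{equation}
This proves the claim for $\tau\ge0$.

For small $\tau<0$ we use $\av{u^2}\le8\av{h^2}+2\av{h^4}$ and $\av{h^2}\le\cN_0^{1/2}$. Equation~\eqref{coercive} shows that any state with $\Delta E\le0$ has $\cN_0=O(\tau^2)$, $\av{h^2}=O(|\tau|)$ and $\Delta E\ge-C\tau^2$. On the other hand, the normalized state $h=2a\cos y+\text{const}$ has $\Delta E=2\tau a^2+O(a^4)$, so $e\le-c\tau^2$ for some $c>0$. For $\Delta E\le e/2$, Eq.~\eqref{coercive} now gives $\av{u^2}\ge2c|\tau|$, so $\av{h^2}$ is of exact order $|\tau|$. Equation~\eqref{offaxis} completes the proof.

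No such window exists at $\alpha=0$. There a triad of amplitude $a$ has $\Delta E=12va^3+O(a^4)$ at $\tau=0$, which can be made negative for any $v\ne0$.

\subsection{Complete phase diagram}

\textbf{Result 2.} \textit{Let $\epsilon\to0$ with $(t,s)$ in a bounded set and $0<\alpha\le\alpha_0<\pi/2$.}

\textit{(a) Uniformly in these parameters, $e=\frac92\eta^4[F_0(t,s)+o(1)]$.}

\textit{(b) Fix $\alpha$, and fix $(t,s)$ away from the first-order lines, with minimizer $(A,B)$. For any states with $\Delta E=e+o(\eta^4)$, the weights $|h_\bk|^2/\eta^2$ converge as a measure to $A^2$ at each of $\pm\mathbf e_1$ and $B^2$ at each of $\pm\mathbf e_2,\pm\mathbf e_3$. Moreover, $\av{h^3}/\eta^3\to-12\sgn(s)AB^2$.}

\textit{(c) The largest interval around $v=0$ on which the conclusions of Result 1 hold has end points $v=\pm\frac34\eta\,[s_E+o(1)]$.}

We prove this with a trial state and a matching lower bound.

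\textit{Upper bound.} Take $\bk_1\parallel\ey$ and mirror images $\bk_2,\bk_3$ with $\bk_1+\bk_2+\bk_3=0$. Let $\varsigma=1$ for $s\le0$ and $\varsigma=-1$ for $s>0$, and set
\begin{equation}
h_1=2\varsigma\eta\,[A\cos\bk_1\!\cdot\br+B\cos\bk_2\!\cdot\br+B\cos\bk_3\!\cdot\br],\qquad k_j^2=1+\varsigma\eta\,\xi_j,
\label{trial}
\end{equation}
with $\xi_3=\xi_2$. Add the harmonics $h_\bk=(h_1^2)_\bk/[2(k^2-1)]$ at $\bk=\pm2\bk_j$ and $\bk=\bk_i-\bk_j$ ($i\neq j$), and a constant that enforces $\av u=0$. All these additions are $O(\eta^2)$.

The numerator in $Q_1$ equals $|2(k^2-1)h_\bk-(1+\kappa)(h^2)_\bk|^2$. At $\pm\bk_1$ its leading part is $4\eta^4(\xi_1A-B^2)^2$, and at $\pm\bk_{2,3}$ it is $4\eta^4B^2(\xi_2-A)^2$. At all other nonzero $\bk$ it is $O(\epsilon\eta^4)$, because $\kappa$ and $\eta^2$ are $O(\epsilon)$. The term $\bk=0$ of $Q_1$ is $\kappa\av{h^2}^2$, and $Q_3\le\kappa\sum_{\bk\ne0}(1-k^{-2})^2|u_\bk|^2$ by Eq.~\eqref{S}. Both are $O(\epsilon\eta^4)$. Using Eqs.~\eqref{Delta} and \eqref{moments} for the remaining terms, we find
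\begin{equation}
\frac{2\,\Delta E}{9\eta^4}=F(A,B)+\frac29\left[(\xi_1A-B^2)^2+2B^2(\xi_2-A)^2\right]+O(\sqrt\epsilon).
\label{upper}
\end{equation}
For $A>0$ the choice $\xi_1=B^2/A$, $\xi_2=A$ removes the bracket, and for $A=B=0$ we take $h=0$. This gives the upper bound in (a).

\textit{Reduction of an arbitrary state.} Let $\cN=|\tau|\av{h^2}+\av{h^4}+Q_1+Q_2$ and fix $\zeta>0$. We show that, for small enough $\epsilon$, every $h$ has an approximant $H=\sum_I(H_I+H_I^*)$ with the following properties. The $H_I$ are wave packets, grouped into triads, whose spectra lie in small sectors of the roton ring. The moments of $H$ obey Eq.~\eqref{moments} exactly, and
\begin{subequations}\label{red}
\begin{align}
&\|h-H\|_2^2\le\zeta\big(\av{h^2}+\cN/\eta\big),\label{reda}\\
&|\tau|\,\big|\tfrac14\av{u^2}-\av{H^2}\big|+|\tau|\,\big|\av{h^2}-\av{H^2}\big|+\eta\,\big|\av{h^3}-\av{H^3}\big|\le\zeta\cN,\label{redb}\\
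&\av{P(h)}\ge\tfrac38\av{H^4}-\zeta\cN,\qquad \tfrac18Q_2\ge\tfrac92\eta^2\sum_I\Delta_I\av{|H_I|^2}-\zeta\cN .\label{redc}
\end{align}
\end{subequations}
The construction uses a large integer $N$, a much larger integer $J$ and a small width $\ell$. They are chosen in this order, before $\epsilon\to0$. Below, $o(\cN)$ means $\cN$ times a quantity that vanishes with $\epsilon$, uniformly in $h$.

(i) We first remove large amplitudes. Let $h_R$ be $h$ clipped to $[-R,R]$. Summing over the powers of two $R$ in $[\eta^{1/2},\eta^{1/4}]$, we have pointwise
\begin{equation}
\sum_RR^2(h-h_R)^2\le h^2\sum_{R<|h|}R^2\le\tfrac43h^4 .
\end{equation}
The number of terms diverges as $\eta\to0$, so one of them satisfies $R^2\|h-h_R\|_2^2=o(\cN)$. We fix that $R$. Since $|h^3-h_R^3|\le h^4/R$, clipping changes $\eta\av{h^3}$ by $o(\cN)$. For small $\epsilon$, $P$ increases with $|h|$ on both $[-1,0]$ and $[0,\infty)$. Hence $P(h)\ge P(h_R)\ge[\frac38-o(1)]h_R^4$.

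(ii) We next project on the ring. Let $\Lambda$ be a filter equal to one for $|k-1|\le\ell/2$ and to zero for $|k-1|\ge\ell$, and set $G=\Lambda h_R$. Equation~\eqref{ring} gives $\|h-\Lambda h\|_2^2\le C_\ell\cN$, and therefore $R^2\|h_R-G\|_2^2=o(\cN)$. Since also $\|h_R-G\|_\infty\le C_\ell R$ and $R^2\ge\eta$, we obtain
\begin{equation}
\|h_R-G\|_4^4=o(\cN),\qquad \eta\|h-G\|_2^2=o(\cN),\qquad
\eta|\av{h_R^3-G^3}|\le C\eta\|h_R-G\|_2\,\cN^{1/2}=o(\cN).
\end{equation}
Define $\|G\|_\Delta^2=\sum_\bk\Delta(\psi)|G_\bk|^2$. The difference $G-\Lambda u/2=\Lambda(h_R-h-h^2/2)$ has squared norm $o(\cN)/\eta^2$. By Eq.~\eqref{Delta},
\begin{equation}
\tfrac94\eta^2\|G\|_\Delta^2\le\tfrac18Q_2+C\ell\cN+o(\cN).
\label{Gdelta}
\end{equation}

(iii) We then open gaps in the ring. For $j=1,\dots,J$, mark the $6N$ points of the unit circle at angles $(i+j/J)\pi/3N$, with $i=1,\dots,6N$. Let $\Theta_j$ be a filter made of identical bumps around these points, equal to one within distance $d=1/(10NJ)$ and to zero beyond $2d$. The supports are disjoint, so $\sum_j\|\Theta_jG\|_2^2\le\|G\|_2^2$. Also $\|\Theta_jG\|_\infty\le CN\|G\|_\infty$, with $C$ independent of $d$. These bounds hold for any function, so Riesz-Thorin interpolation gives $\sum_j\|\Theta_jG\|_4^4\le CN^2\|G\|_4^4$. For some $j$, the function $H=G-\Theta_jG$ therefore satisfies
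\begin{equation}
\|G-H\|_2^2\le\frac2J\|G\|_2^2,\qquad \|G-H\|_4^4\le\frac{CN^2}{J}\|G\|_4^4,\qquad \|H\|_\Delta\le\|G\|_\Delta .
\end{equation}
For the cubic term, write $\av{G^3-H^3}=\av{(G-H)(G^2+GH+H^2)}$. A product of two $\Pi$-filtered functions has no spectrum on the ring. Every surviving term thus contains a factor $(1-\Pi)G$ or $(1-\Pi)H$, whose norm $\|\cdot\|_2$ is at most $C\|G\|_\Delta$. H\"older's inequality and Eq.~\eqref{Gdelta} give
\begin{equation}
\eta|\av{G^3-H^3}|\le C\eta\|G\|_\Delta\|G-H\|_4\|G\|_4\le C(N^2/J)^{1/4}\cN .
\end{equation}

(iv) The spectrum of $H$ now lies in $6N$ sectors, which define the $H_I$ and $H_I^*$. As $\ell\to0$ these sectors shrink onto disjoint closed arcs, permuted by rotations through $60^\circ$. By compactness, for small $\ell$ three or four sectors contain vectors that add to zero only if the corresponding arcs do. The selection rules behind Eq.~\eqref{moments} therefore hold exactly for $H$.

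To each triad of sectors we assign the direction in it that is closest to the $y$ axis, together with its two rotations through $120^\circ$. This defines the $\Delta_I$. On the sector containing the closest direction, $\Delta\ge\Delta_I$. The other two sectors stay away from the axis, so there $\Delta\ge(1-C/N)\Delta_I$.

Collecting these estimates, with $N$ and $J/N^2$ large and $\ell$ small, gives Eqs.~\eqref{reda} and \eqref{redc} and the cubic part of Eq.~\eqref{redb}. The quadratic part follows from Eq.~\eqref{reda} with a smaller $\zeta$, from $\tau=O(\eta^2)$, and from $|\tau|\,|\av{u^2/4-h^2}|\le C|\tau|^{1/2}\cN$.

\textit{Lower bound.} Define the local intensities $m_I(\br)=|H_I(\br)|^2/\eta^2$. Equation~\eqref{moments} gives
\begin{equation}
\tau\av{H^2}+v\av{H^3}+\tfrac38\av{H^4}+\tfrac92\eta^2\sum_I\Delta_I\av{|H_I|^2}\ge\tfrac92\eta^4\av{U},
\label{local}
\end{equation}
and Eq.~\eqref{UF} applies to $U$ at each point $\br$. To absorb the errors, fix $0<\vartheta<1$. For small $\epsilon$ we have $P(h)\ge h^4/8$, so Eq.~\eqref{identity} implies
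\begin{equation}
\Delta E\ge\frac\tau4\av{u^2}-\vartheta|\tau|\av{h^2}+v\av{h^3}+(1-\vartheta)\Big[\av{P(h)}+\frac{Q_2}8\Big]+\frac{\vartheta\cN}{8}.
\end{equation}
We now use Eqs.~\eqref{red} with $\zeta\ll\vartheta$, followed by Eq.~\eqref{local} with the modified coefficients. The result is
\begin{equation}
\Delta E\ge\frac92(1-\vartheta)\,\eta^4F_0\Big(\frac{t-\vartheta|t|}{1-\vartheta},\frac{s}{1-\vartheta}\Big)+\frac{\vartheta\cN}{16}.
\label{lower}
\end{equation}
Since $F_0$ is continuous and $\vartheta$ is arbitrary, this proves (a).

For (c), let $|s|\le s_1<s_E$ and choose $\vartheta$ with $s_1/(1-\vartheta)<s_E$. By Table~\ref{tab}, the first term of Eq.~\eqref{lower} vanishes at $\tau=0$ and is $O(\tau^2)$ as $\tau\to0^-$. The homogeneous state is thus the only minimizer at $\tau=0$, and hence for all $\tau\ge0$. For small $\tau<0$, states with $\Delta E\le0$ have $\cN=O(\tau^2)$, and the upper bounds of Result 1 follow as before. The lower bound on $\av{h^2}$ follows from $\Delta E\ge\tau\av{u^2}/4$, which is the statement just proved at $\tau=0$. Conversely, $F_0(0,s)<0$ for $|s|>s_E$, so by (a) the homogeneous state is not a minimizer there.

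For (b), Eq.~\eqref{lower} with $\vartheta=1/2$ shows that $\cN=O(\eta^4)$. We apply Eqs.~\eqref{red} and \eqref{local} again, letting $\zeta$, $1/N$ and $\ell$ tend to zero slowly with $\epsilon$. This gives $\|h-H\|_2=o(\eta)$ and
\begin{equation}
\Delta E\ge\tfrac92\eta^4\av U-o(\eta^4).
\end{equation}
By (a), $\av{U-F_0}\to0$, and Eq.~\eqref{local} is an equality up to $o(\eta^4)$. Since $U\ge F_0$ pointwise, $U$ approaches $F_0$ outside a vanishing fraction of the box. On the rest of the box, the stability shown in Sec.~\ref{sec:diagram} fixes the intensities. The exceptional set does not contribute to the second or third moments, because $U\ge M^2/4-C$ keeps $\av{M^2}$ bounded. This gives the limit of the weights, and the saturation of Eq.~\eqref{local} gives that of $\av{h^3}$. The proof of Result 2 is complete.

\subsection{Structural properties and superfluid tensor}

The order parameter of the stripes-lattice transition is the amplitude of the oblique density waves $\bk_2$ and $\bk_3$. Its modulus is $\eta B$, and the relative phase of the two waves describes translations along the stripes. Eliminating $A$ near $A_0$ from Eq.~\eqref{F} gives the Landau expansion $F=-t^2/2+c_2B^2+c_4B^4+c_6B^6+\dots$, with
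\begin{equation}
c_2=2(1-|s|A_0+A_0^2),\qquad c_4=3-\frac12\Big(4-\frac{|s|}{A_0}\Big)^2,\qquad c_6=\frac{|s|}{4A_0^3}\Big(4-\frac{|s|}{A_0}\Big)^2 .
\end{equation}
At each tricritical point $c_6>0$, and $(c_2,c_4)$ are regular local coordinates in the $(t,s)$ plane.

This structure survives at small finite $\epsilon$ within the centered rectangular family of Ref.~\cite{Lima}. On such a lattice the stiffness of all higher harmonics is bounded below, so the implicit function theorem eliminates them. The resulting energy is smooth and even in $B$, and it obeys Eq.~\eqref{upper} together with its derivatives. The variables $A$ and $\xi_1$ have a nondegenerate minimum, and so does $\xi_2$ once a factor $B^2$ is divided out. The coefficients $c_2,c_4,c_6$ thus change by $O(\sqrt\epsilon)$, and so do the positions of the two critical lines and the four tricritical points.

The optimal values of $\xi_j$ in Eq.~\eqref{upper} fix the shape of the lattice. The ratio of the spacings along $x$ and along the diagonal is
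\begin{equation}
\frac{D_x}{D_d}=\frac{k_1}{k_2}=1+\sgn(s)\,\eta\,\frac{A^2-B^2}{2A}+o(\eta).
\end{equation}
Since $A>B$, the hexagonal phase is compressed and the honeycomb phase is stretched. The opposite deformations found numerically in Ref.~\cite{Lima} thus follow from the sign of the cubic coupling.

For the superfluid tensor we use the prescription of Refs.~\cite{Blakie,Lima}. It reads $f_s^{ij}=\delta_{ij}-\av{\varrho\,\partial_iK_j}$, where $\varrho=\phi^2(x\cos\alpha,y)$ and $\nabla\cdot(\varrho\nabla K_j)=\partial_j\varrho$. To first order in the modulation, $K_j=\nabla^{-2}\partial_j\varrho$. Hence $f_s^{ij}=\delta_{ij}-\sum_\bk|u_\bk|^2\hat n_i\hat n_j$ to second order, with $\hat{\mathbf n}$ the unit vector along $(k_x\cos\alpha,k_y)$. For the state \eqref{trial} this gives
\begin{equation}
1-f_s^{xx}\simeq\frac{48\cos^2\alpha}{1+3\cos^2\alpha}\,\eta^2B^2,\qquad
1-f_s^{yy}\simeq8\eta^2A^2+\frac{16}{1+3\cos^2\alpha}\,\eta^2B^2 .
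\end{equation}
The first quantity is at most $12\eta^2B^2$ and the second exceeds this value, so $f_s^{xx}>f_s^{yy}$ in all three modulated phases. The loss of superfluidity along $x$ measures the square of the order parameter.

\section{Final Discussion}\label{sec:final}

We now restore the units of Eq.~\eqref{E}. The width of the homogeneous state satisfies $\omega^2\sigma^2=\frac32n\cos^2\alpha-\frac52g+3\Gamma$. In the critical region $g$ and $\Gamma$ are of order $k_0^2$, and Eq.~\eqref{kappa} gives $\mu_0\simeq k_0^4$. It follows that $k_0^2\simeq2\omega$ and $n\simeq k_0^2/(6\epsilon^2\cos^2\alpha)$. To leading order, the center $\tau=v=0$ of the diagram lies at
\begin{equation}
\rho_c=\frac{256\sqrt2}{45\pi\gamma},\qquad 1-\frac{a_s}{a_{dd}}=\frac{75}{2}\epsilon^2\cos^2\alpha,
\end{equation}
with $\epsilon\cos\alpha\propto\omega^{1/6}$. The thick-layer limit is thus reached by weakening the trap at fixed tilt. If $a_r(\rho)$ is the scattering length at which the roton goes soft, then
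\begin{equation}
\frac{\rho-\rho_c}{\rho_c}\simeq\frac32\,\eta\,s,\qquad
\frac{a_s-a_r(\rho)}{a_{dd}}\simeq\frac{135}{4}\,\epsilon^2\cos^2\alpha\;\eta^2\,t .
\end{equation}
For small tilt $\eta^2\simeq3\epsilon\alpha^2/8$. The critical lines therefore grow linearly with $\alpha$ in density, and quadratically in distance from the roton line. The density offsets of the end points, of the two pairs of tricritical points, and of the tips of the lattice regions at $t=-1$ are in the ratios
\begin{equation}
\sqrt{8+2\sqrt6}\ :\ \sqrt{6+\tfrac{2\sqrt6}{3}}\ :\ \sqrt{6-\tfrac{2\sqrt6}{3}}\ :\ 2 ,
\end{equation}
whatever the tilt angle. In this limit the triple points of Ref.~\cite{Lima} are critical end points.

Our results have several limitations. They concern the zero-temperature mean-field functional \eqref{E}, in which the transverse profile is fixed, and we have not proved them for the unrestricted three-dimensional equation used in Ref.~\cite{Cook}. They determine the energy and the structure factor, but do not exclude a vanishing density of defects. Among all patterns, the stripes-lattice lines are established in the limit $\epsilon\to0$; at finite $\epsilon$ their strict continuity is shown only within the centered rectangular family. Finally, Result 1 applies at present experimental thicknesses, but Result 2 is asymptotic. For $\epsilon=0.1$ and $\alpha=30^\circ$ one has $\eta\approx0.1$, which places the end points about $0.55\rho_c$ from the center, so sizable corrections should be expected there.

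Within this scope, the three critical lines found in Ref.~\cite{Lima} do not depend on the choice of trial lattices, and their positions are now known analytically for every tilt angle. Equation~\eqref{F} provides a Landau theory for the bulk counterpart of the structural transition observed in Ref.~\cite{Chandra}. It predicts that this transition is continuous only between two tricritical points, which could be located by measuring the oblique Bragg intensity or $1-f_s^{xx}$.

\end{document}
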